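\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ha}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\Act}{\mathcal S}
\newcommand{\Sig}{\boldsymbol\Sigma}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\Qb}{\overline Q_T}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Compactness for the mean curvature flow action]
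{A short proof of compactness and lower semicontinuity
for the mean curvature flow action functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reduced Allen--Cahn action of a moving hypersurface is the space-time
integral of its squared velocity and squared mean curvature. Magni and R\"oger
extended this functional to evolutions of varifolds and phases, and obtained
minimizers from a compactness and lower semicontinuity theorem. We give a short
proof of that theorem in every dimension. The main step is to show that the
limit velocity transports the limit phase. We do this with one explicit family
of test functions, without a monotonicity formula, slicing, or tangent planes
of the space-time area measure. One assertion of the original statement needs
a correction: the phases converge in general only locally in space. We give a
counterexample to global convergence, characterize when it holds, and show that
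it holds for minimizing sequences.
\end{abstract}

\maketitle

\section{Introduction}

When the Allen--Cahn equation is perturbed by a weak noise, the probability of
a rare transition is governed by an action functional. Up to a term that
depends only on the two end states, this functional is
\[
 \int_0^T\!\!\int \eps(\partial_tu)^2
 +\frac1\eps\Big(\eps\Delta u-\frac1\eps W'(u)\Big)^2\,dx\,dt ,
\]
where $W$ is a double-well potential. The limit $\eps\to0$ was studied in
\cite{KRT,KORV,MuRo}. For smoothly moving hypersurfaces $\Sigma_t\subset\R^{n+1}$
with normal velocity $v$ and mean curvature $H$ it leads to a multiple of
\[
 \int_0^T\!\!\int_{\Sigma_t}\big(|v|^2+|H|^2\big)\,d\Ha^n\,dt ,
\]
and a further cost arises whenever interface is suddenly created or removed.

Magni and R\"oger \cite{MaRo} gave this reduced action a weak formulation, based
on the $L^2$-flows of Mugnai and R\"oger \cite{MuRo}. An evolution consists of
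integral varifolds $\mu_t$ with a velocity $v$, and of a phase indicator $u$
with $|\nabla u(\cdot,t)|\le\mu_t$. The two are coupled by the transport equation
\begin{equation}\label{eq:intro}
 \partial_tu+v\cdot\nabla u=0 .
\end{equation}
Their main result \cite[Theorem 3.1]{MaRo} asserts that sequences of bounded
action are compact and that the action is lower semicontinuous, so that
minimizers exist.

The delicate point is the stability of \eqref{eq:intro}, since both factors in
$v\cdot\nabla u$ converge only weakly. In \cite[Propositions 3.7--3.9]{MaRo} it
is treated by a study of the space-time measure $\mu=\mu_t\otimes\LL^1$. A
monotonicity formula, quoted from the theory of two-dimensional varifolds, is
used to bound the upper density of $\mu$ and to obtain $\mu\ll\Ha^{n+1}$. Then
\cite[Proposition 8.3]{MuRo} provides tangent planes of $\mu$ on the reduced
boundary of $\{u=1\}$, and \cite[Proposition 3.3]{MuRo} places $(v,1)$ in these
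planes. Stuvard and Tonegawa \cite{StTo} took the same route for Brakke flows,
using Huisken's monotonicity formula. The closest work to ours is that of
Tashiro \cite[Theorem 1.2]{Ta}, who derives \eqref{eq:intro} in all dimensions
from the absolute continuity of the space-time perimeter with respect to $\mu$,
under mild side conditions. His proof needs no monotonicity formula. It compares
the two measures by slicing and the coarea formula, constructs the tangent
planes of $\mu$, and again applies \cite[Proposition 3.3]{MuRo}.

In this paper we bypass the structure of $\mu$ altogether. By the definition of
the velocity, the space-time divergence of $(v,1)\mu$ is a measure. We test this
fact with $\eps$ times the mollification of $u$ at scale $\eps$. These functions
tend to zero uniformly, while their gradients stay bounded and converge on the
reduced boundary to a multiple of the normal. Hence $(v,1)$ is orthogonal to the
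normal, which is \eqref{eq:intro}. The principle that a vector measure whose
divergence is a measure is tangent to rectifiable sets is not new. It belongs to
the theory of tangent spaces to measures \cite{BBS,FrMa,BCJ,AlMa}, where
uniformly small test functions with bounded gradients are a standard device.
Our contribution is to apply it in this direct form to the phase.

The rest of the proof also becomes shorter. We first show that the varifolds
converge in measure with respect to time. A single weak limit on the Grassmann
bundle then identifies velocity and curvature together. The ingredients of this
part come from \cite{MaRo,MuRo}: the a priori estimates, the splitting of the
time interval according to the size of the curvature, and the lift to the
Grassmann bundle, which is credited there to Moser \cite{Mo}. No statement from
these papers is used without proof. Besides compactness in $BV$, we rely only on
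the three classical results in the Appendix.

One correction is necessary. In \cite[Theorem 3.1]{MaRo} the phases are claimed
to converge in $L^1$ on all of $\R^{n+1}$. This is false in general, because a
bubble can appear and disappear arbitrarily far away at a fixed cost. We prove
local convergence together with all the other assertions of that theorem. We
also show that the convergence is global exactly when no volume escapes to
infinity, and that this is so for minimizing sequences.

Section \ref{sec:action} contains the definitions and the a priori estimates.
In Section \ref{sec:cpct} we state the theorem and prove compactness and lower
semicontinuity. Section \ref{sec:global} deals with the behavior at infinity.

\subsection*{General notation}
Fix $n\ge1$ and $T>0$, and put $Q_T=\R^{n+1}\times(0,T)$ and
$\Qb=\R^{n+1}\times[0,T]$. We write $\nabla$ for the spatial gradient,
$\nabla'=(\nabla,\partial_t)$, and $B_R=\{|x|<R\}$. Families
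$(\mu_t)_{t\in(0,T)}$ of Radon measures are measurable in $t$ and matter only for
almost all $t$, and $\mu=\mu_t\otimes\LL^1$.

Let $G$ be the compact set of orthogonal projections of $\R^{n+1}$ onto
hyperplanes. If $\mu_t$ is the weight of an integral $n$-varifold, we call
$\mu_t$ itself an integral varifold. Then $P(x,t)\in G$ is the projection onto
$T_x\mu_t$, and $V_t$ is the measure on $\R^{n+1}\times G$ given by
$V_t(f)=\int f(x,P(x,t))\,d\mu_t(x)$. The map $P$ is measurable in $(x,t)$, being
the limit as $r\to0$ of the matrices
$\int(r-|y-x|)_+\,(y-x)\otimes(y-x)\,d\mu_t(y)$ normalized to have trace $n$.
Weak mean curvature is defined by
$\int(P:\nabla\zeta+H\cdot\zeta)\,d\mu_t=0$ for all
$\zeta\in C^1_c(\R^{n+1};\R^{n+1})$.

\section{Generalized evolutions and their action}\label{sec:action}

The following three definitions are those of \cite[Section 2]{MaRo}. We regard
the velocity as part of the data.

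\begin{definition}\label{def:flow}
A family $\bmu=(\mu_t)_{t\in(0,T)}$ of Radon measures on $\R^{n+1}$ with
uniformly bounded mass is an \emph{$L^2$-flow} with velocity
$v\in L^2(\mu;\R^{n+1})$ if
\begin{enumerate}
\item[(a)] for almost all $t$, $\mu_t$ is an integral $n$-varifold with weak mean
curvature $H(\cdot,t)\in L^2(\mu_t)$;
\item[(b)] $t\mapsto\mu_t(\psi)$ belongs to $BV(0,T)$ for all
$\psi\in C^1_c(\R^{n+1})$;
\item[(c)] $Pv=0$ holds $\mu$-almost everywhere, and for some constant $C$
\begin{equation}\label{eq:velocity}
 \Big|\int_{Q_T}(\partial_t\eta+\nabla\eta\cdot v)\,d\mu\Big|\le C\|\eta\|_\infty
 \qquad\text{for all }\eta\in C^1_c(Q_T).
\end{equation}
\end{enumerate}
\end{definition}

\begin{definition}\label{def:class}
Let $\Omega(0),\Omega(T)\subset\R^{n+1}$ be bounded open sets of finite
perimeter. The class $\M=\M(T,\Omega(0),\Omega(T))$ consists of the pairs
$\Sig=(\bmu,\bu)$, where $\bmu$ is an $L^2$-flow and
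$\bu=(u(\cdot,t))_{t\in[0,T]}$ satisfies
\begin{gather}
 u\in C^{1/2}([0,T];L^1(\R^{n+1})),\qquad
 u(\cdot,0)=\chi_{\Omega(0)},\qquad u(\cdot,T)=\chi_{\Omega(T)},\label{eq:data}\\
 u(\cdot,t)\in BV(\R^{n+1};\{0,1\})\quad\text{and}\quad
 |\nabla u(\cdot,t)|\le\mu_t\qquad\text{for almost all }t,\label{eq:dom}\\
 \int_{Q_T}u\,\partial_t\eta\,dx\,dt
 =\int_0^T\!\!\int\eta\,v\cdot\nu\,d|\nabla u(\cdot,t)|\,dt
 \qquad\text{for all }\eta\in C^1_c(Q_T).\label{eq:transport}
\end{gather}
Here $\nu(\cdot,t)$ is the inner normal of $\{u(\cdot,t)=1\}$.
\end{definition}

\begin{definition}\label{def:action}
For $\Sig\in\M$ put
\begin{align*}
 L(\eta)&=|\nabla\chi_{\Omega(T)}|(\eta(\cdot,T))
 -|\nabla\chi_{\Omega(0)}|(\eta(\cdot,0))
 -\int_{Q_T}(\partial_t\eta+\nabla\eta\cdot v)\,d\mu,\\
 J_\pm(\eta)&=\pm2L(\eta)+\frac12\int_{Q_T}(1-2\eta)_+\,|v\mp H|^2\,d\mu .
\end{align*}
The \emph{action} of $\Sig$ is $\Act(\Sig)=\sup J_++\sup J_-$. Both suprema run
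over the $\eta\in C^1(\Qb)$ with $0\le\eta\le1$ for which $L(\eta)$ is defined,
that is, $\partial_t\eta+\nabla\eta\cdot v\in L^1(\mu)$.
\end{definition}

It suffices to take the suprema over $\eta\in C^1_c(\Qb)$ with $0\le\eta\le1$.
Indeed, let $\zeta\in C^1_c(\R^{n+1};[0,1])$ with $\zeta(0)=1$, and put
$\eta_R=\zeta(x/R)\,\eta$. Then $(1-2\eta_R)_+\ge(1-2\eta)_+$, and
$L(\eta_R)\to L(\eta)$ as $R\to\infty$ because $v\in L^1(\mu)$.

\begin{lemma}\label{lem:est}
Let $\Sig\in\M$ with $\Act(\Sig)\le\Lambda$, and put
$M=|\nabla\chi_{\Omega(0)}|(\R^{n+1})+\Lambda/2$. Then
\begin{align}
 \int_{Q_T}(|v|^2+|H|^2)\,d\mu&\le\Lambda,\label{eq:L2}\\
 |L(\eta)|&\le\tfrac12\Lambda\|\eta\|_\infty,\label{eq:L}\\
 \mu_t(\R^{n+1})&\le M\qquad\text{for almost all }t,\label{eq:mass}\\
 |\partial_t\mu_t(\psi)|((0,T))
 &\le\tfrac12\Lambda\|\psi\|_\infty+\sqrt{MT\Lambda}\,\|\nabla\psi\|_\infty,
 \label{eq:BV}\\
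 \int_U|u(x,t)-u(x,s)|\,dx
 &\le\Big(M|t-s|\int_{U\times(0,T)}|v|^2\,d\mu\Big)^{1/2}.\label{eq:holder}
\end{align}
Here $\eta\in C^1(\Qb)$ is bounded with bounded derivatives,
$\psi\in C^1_c(\R^{n+1})$, $U\subset\R^{n+1}$ is open, and $s,t\in[0,T]$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:L2} is $J_+(0)+J_-(0)$. For $|\eta|\le1$ we have
\[
 2L(\eta)=2L\big(\tfrac{1+\eta}2\big)-2L\big(\tfrac{1-\eta}2\big)
 \le J_+\big(\tfrac{1+\eta}2\big)+J_-\big(\tfrac{1-\eta}2\big)\le\Lambda ,
\]
which gives \eqref{eq:L}. With $\eta(x,t)=\int_t^Tg$, where $g\in C^0([0,T])$,
this estimate becomes
\[
 \Big|\int_0^Tg(t)\big(\mu_t(\R^{n+1})-|\nabla\chi_{\Omega(0)}|(\R^{n+1})\big)\,dt\Big|
 \le\tfrac12\Lambda\|g\|_{L^1(0,T)},
\]
and \eqref{eq:mass} follows. With $\eta=\varphi(t)\psi(x)$, where
$\varphi\in C^1_c(0,T)$, it yields \eqref{eq:BV}, since
$\int|v|\,d\mu\le\sqrt{MT\Lambda}$.

Finally, let $\psi\in C^1_c(U)$ with $|\psi|\le1$. By \eqref{eq:dom} and
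\eqref{eq:transport}, the continuous function $t\mapsto\int u(\cdot,t)\psi\,dx$
has a weak derivative of modulus at most $\int_U|v(\cdot,t)|\,d\mu_t$.
Integration between $s$ and $t$, the Cauchy--Schwarz inequality and a supremum
over $\psi$ give \eqref{eq:holder}.
\end{proof}

\section{Compactness and lower semicontinuity}\label{sec:cpct}

\begin{theorem}\label{thm:main}
Let $T>0$, let $\Omega(0),\Omega(T)\subset\R^{n+1}$ be bounded open sets of finite
perimeter, and let $\Sig_l=(\bmu^l,\bu^l)\in\M$ satisfy $\Act(\Sig_l)\le\Lambda$
for all $l\in\N$. Then there are $\Sig=(\bmu,\bu)\in\M$ and a subsequence along which
\begin{align}
 u^l&\to u&&\text{in }L^1(B_R\times(0,T))\cap C^0([0,T];L^1(B_R))
 \text{ for all }R>0,\label{eq:conv-u}\\
 \mu^l_t&\to\mu_t&&\text{as integral varifolds, for almost all }t\in(0,T),
 \label{eq:conv-V}\\
 \mu^l&\to\mu&&\text{as Radon measures on }Q_T,\label{eq:conv-mu}
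\end{align}
and
\begin{equation}\label{eq:lsc}
 \Act(\Sig)\le\liminf_{l\to\infty}\Act(\Sig_l).
\end{equation}
In particular, $\Act$ attains its minimum on $\M$.

Moreover, along this subsequence
\begin{equation}\label{eq:global}
 u^l\to u\qquad\text{in }L^1(Q_T)\cap C^0([0,T];L^1(\R^{n+1}))
\end{equation}
holds if and only if
\begin{equation}\label{eq:tight}
 \lim_{R\to\infty}\limsup_{l\to\infty}\int_0^T\!\!\int_{|x|>R}u^l\,dx\,dt=0 .
\end{equation}
This condition is satisfied if $\Act(\Sig_l)\to\Act(\Sig)$, and hence for
minimizing sequences.
\end{theorem}

We prove the first part here and the second part in Section \ref{sec:global}.
Quantities that belong to $\Sig_l$ carry an index $l$, and $M$ is the constant
from Lemma \ref{lem:est}. We may assume that $\Act(\Sig_l)$ converges to its
lower limit, and we pass to further subsequences without relabeling. The first
step is the usual compactness in $BV$.

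\begin{proposition}\label{prop:BV}
There are $\bu$ and $\bmu$ such that, along a subsequence, \eqref{eq:conv-u} holds
and $\mu^l_t\to\mu_t$ as Radon measures for almost all $t$. The limits satisfy
\eqref{eq:data}, \eqref{eq:dom}, \eqref{eq:mass} and \eqref{eq:BV}.
\end{proposition}

\begin{proof}
The $\{0,1\}$-valued functions with total variation at most $M$ form a compact
subset of $L^1_\loc(\R^{n+1})$. This set contains $u^l(\cdot,t)$ for almost all
$t$, and so for all $t$ by continuity. By \eqref{eq:holder} and \eqref{eq:L2},
\begin{equation}\label{eq:equi}
 \|u^l(\cdot,t)-u^l(\cdot,s)\|_{L^1(\R^{n+1})}\le\sqrt{M\Lambda|t-s|}.
\end{equation}
The Arzel\`a--Ascoli theorem gives \eqref{eq:conv-u}. The limit has the prescribed
end states and inherits \eqref{eq:equi} by Fatou's lemma, which proves
\eqref{eq:data}.

Let $\psi$ run through a countable subset of $C^1_c(\R^{n+1})$ that is dense for
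the supremum norm. By \eqref{eq:mass} and \eqref{eq:BV}, the functions
$t\mapsto\mu^l_t(\psi)$ are bounded in $BV(0,T)$. Along a diagonal subsequence
they all converge almost everywhere. By the mass bound, $\mu^l_t$ then converges
to a Radon measure $\mu_t$ for almost all $t$; at the remaining times we put
$\mu_t=0$. The inequalities \eqref{eq:dom}, \eqref{eq:mass} and \eqref{eq:BV}
persist by lower semicontinuity of the total variation.
\end{proof}

Allard's theorem applies at a fixed time only along subsequences with bounded
curvature, and these depend on the time. Convergence in measure removes this
dependence.

\begin{proposition}\label{prop:varifold}
For almost all $t$ the measure $\mu_t$ is an integral varifold. Along a further
subsequence, \eqref{eq:conv-V} holds and
\begin{equation}\label{eq:lift}
 V^l:=V^l_t\otimes\LL^1\to V:=V_t\otimes\LL^1
 \qquad\text{as Radon measures on }\Qb\times G .
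\end{equation}
In particular, \eqref{eq:conv-mu} holds.
\end{proposition}

\begin{proof}
Put $h_l(t)=\int|H_l(\cdot,t)|^2\,d\mu^l_t$, so that $\int_0^Th_l\,dt\le\Lambda$.
Fix $t$ outside the null sets met so far, and consider any subsequence along which
$h_l(t)$ is bounded. By Theorem \ref{thm:allard}, the corresponding $V^l_t$ are
precompact and their cluster points are integral. Each cluster point has weight
$\mu_t$, and an integral varifold is determined by its weight. Thus $\mu_t$ is
integral and $V^l_t\to V_t$ along this subsequence. By Fatou's lemma such a
subsequence exists for almost all $t$.

Let $d\le1$ metrize the convergence of varifolds of mass at most $M$. We have just
shown that, for each $k>0$, $d(V^l_t,V_t)\,\chi_{\{h_l\le k\}}(t)\to0$ for almost
all $t$. By dominated convergence,
\[
 \limsup_{l\to\infty}\int_0^Td(V^l_t,V_t)\,dt
 \le\sup_l\LL^1(\{h_l>k\})\le\frac\Lambda k .
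\]
Hence $d(V^l_t,V_t)\to0$ in $L^1(0,T)$, and almost everywhere along a
subsequence. Dominated convergence then gives \eqref{eq:lift}.
\end{proof}

\begin{proposition}\label{prop:flow}
There are $v,H\in L^2(\mu;\R^{n+1})$ such that, along a further subsequence,
\begin{equation}\label{eq:pairs}
 v_lV^l\to vV\quad\text{and}\quad H_lV^l\to HV
 \qquad\text{as Radon measures on }\Qb\times G .
\end{equation}
The family $\bmu$ is an $L^2$-flow with velocity $v$ and weak mean curvature $H$,
and $L_l(\eta)\to L(\eta)$ for all $\eta\in C^1_c(\Qb)$.
\end{proposition}

\begin{proof}
Since $V$ is the image of $\mu$ under $(x,t)\mapsto(x,t,P(x,t))$, we can identify
$L^2(V)$ with $L^2(\mu)$, and likewise $L^2(V^l)$ with $L^2(\mu^l)$. So
\eqref{eq:pairs} follows from \eqref{eq:L2}, \eqref{eq:lift} and Theorem
\ref{thm:pairs}. The end states are fixed, hence $L_l(\eta)\to L(\eta)$, and
\eqref{eq:L} gives \eqref{eq:velocity} with $C=\Lambda/2$.

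The test functions in \eqref{eq:lift} and \eqref{eq:pairs} may depend on the
plane. For $\xi\in C^1_c(Q_T;\R^{n+1})$ we can therefore pass to the limit in
\[
 \int_{Q_T}(P_l\xi)\cdot v_l\,d\mu^l=0
 \qquad\text{and}\qquad
 \int_{Q_T}(P_l:\nabla\xi+H_l\cdot\xi)\,d\mu^l=0 .
\]
The first limit identity says that $Pv=0$. In the second we take
$\xi=\varphi(t)\zeta(x)$, with $\zeta$ in a countable dense subset of
$C^1_c(\R^{n+1};\R^{n+1})$. It shows that $H(\cdot,t)$ is the weak mean curvature
of $\mu_t$ for almost all $t$. The remaining requirements of Definition
\ref{def:flow} were obtained in Propositions \ref{prop:BV} and \ref{prop:varifold}.
\end{proof}

To conclude that $\Sig\in\M$, only the transport equation is missing. It comes
from the following lemma, in which $\lambda$ is an arbitrary Radon measure.

\begin{lemma}\label{lem:key}
Let $U\subset\R^N$ be open, let $\lambda$ be a Radon measure on $U$, and let
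$b\in L^1(\lambda;\R^N)$ satisfy
\[
 \Big|\int_U b\cdot\nabla\eta\,d\lambda\Big|\le C\|\eta\|_\infty
 \qquad\text{for all }\eta\in C^1_c(U).
\]
Let $u\in BV(U;\{0,1\})$, and let $\Gamma$ and $\nu$ be the reduced boundary and
the inner normal of $\{u=1\}$. Then $b\cdot\nu=0$ holds $\lambda$-almost
everywhere on $\Gamma$.
\end{lemma}

\begin{proof}
Extend $u$ by zero, let $\rho$ be a standard radial mollifier, and put
\[
 g_\eps(z)=\eps\int\rho(y)\,u(z-\eps y)\,dy,
 \qquad\text{so that}\qquad
 \nabla g_\eps(z)=\int\nabla\rho(y)\,u(z-\eps y)\,dy .
\]
Then $|g_\eps|\le\eps$ and $|\nabla g_\eps|\le\|\nabla\rho\|_{L^1}$. At every
$z\in\Gamma$, Theorem \ref{thm:degiorgi} and the divergence theorem give
\begin{equation}\label{eq:grad}
 \lim_{\eps\to0}\nabla g_\eps(z)=\int_{\{y\cdot\nu(z)<0\}}\nabla\rho\,dy=c\,\nu(z),
 \qquad c=\int_{\{y_N=0\}}\rho\,d\Ha^{N-1}>0 .
\end{equation}
For $\phi\in C^1_c(U)$ the hypothesis, applied to $\eta=\phi g_\eps$, yields
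\[
 \Big|\int_U\phi\,b\cdot\nabla g_\eps\,d\lambda\Big|
 \le\eps\Big(C\|\phi\|_\infty+\int_U|b||\nabla\phi|\,d\lambda\Big)\to0 .
\]
The gradients $\nabla g_\eps$ are uniformly bounded and $C^1_c(U)$ is dense in
$L^1(|b|\lambda)$. Hence the left side tends to zero for every bounded measurable
$\phi$. We choose $\phi=\chi_\Gamma\operatorname{sign}(b\cdot\nu)$. By
\eqref{eq:grad} and dominated convergence, $c\int_\Gamma|b\cdot\nu|\,d\lambda=0$.
\end{proof}

\begin{proposition}\label{prop:transport}
The limit phase $u$ and the limit velocity $v$ satisfy \eqref{eq:transport}.
\end{proposition}

\begin{proof}
Let $\eta\in C^1_c(Q_T)$. By \eqref{eq:transport}, \eqref{eq:dom} and \eqref{eq:L2}
for $\Sig_l$,
\[
 \Big|\int_{Q_T}u\,\partial_t\eta\,dx\,dt\Big|
 =\lim_{l\to\infty}\Big|\int_{Q_T}u^l\,\partial_t\eta\,dx\,dt\Big|
 \le\lim_{l\to\infty}\sqrt\Lambda\,\|\eta\|_{L^2(\mu^l)}
 =\sqrt\Lambda\,\|\eta\|_{L^2(\mu)} .
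\]
By the Riesz theorem, $\partial_tu=g\mu$ with $g\in L^2(\mu)$. By Fubini's theorem,
$\nabla u=\nabla u(\cdot,t)\otimes\LL^1$, so $|\nabla u|\le\mu$. Thus
$u\in BV(Q_T;\{0,1\})$ and $|\nabla'u|\ll\mu$.

Write $\nabla'u=\nu'|\nabla'u|$. By \eqref{eq:velocity}, Lemma \ref{lem:key}
applies with $U=Q_T$, $\lambda=\mu$ and $b=(v,1)$. It gives $(v,1)\cdot\nu'=0$ at
$\mu$-almost every point of the reduced boundary of $\{u=1\}$, and hence
$|\nabla'u|$-almost everywhere. This means that $\partial_tu=-v\cdot\nabla u$ as
measures, which is \eqref{eq:transport}.
\end{proof}

\begin{remark}
The last paragraph uses only \eqref{eq:velocity} and $|\nabla'u|\ll\mu$. In the
criterion of \cite[Theorem 1.2]{Ta}, therefore, the rectifiability, the density
and the curvature of $\mu_t$ and the normality of $v$ are not needed to obtain
\eqref{eq:intro}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}, first part]
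Propositions \ref{prop:BV}--\ref{prop:flow} and \ref{prop:transport} give
$\Sig\in\M$ and \eqref{eq:conv-u}--\eqref{eq:conv-mu}. Let
$\eta_\pm\in C^1_c(\Qb)$ take values in $[0,1]$. We know that
$L_l(\eta_\pm)\to L(\eta_\pm)$. By \eqref{eq:pairs} we may apply \eqref{eq:weighted}
to $v_l\mp H_l$ with the weight $(1-2\eta_\pm)_+$. Therefore
\[
 J_+(\eta_+)+J_-(\eta_-)
 \le\liminf_{l\to\infty}\big(J^l_+(\eta_+)+J^l_-(\eta_-)\big)
 \le\liminf_{l\to\infty}\Act(\Sig_l).
\]
Taking the supremum over $\eta_\pm$ proves \eqref{eq:lsc}. By hypothesis $\M$
contains an element of finite action, so what we have shown applies to a
minimizing sequence. Its limit is a minimizer.
\end{proof}

\section{Convergence of the phases on the whole space}\label{sec:global}

In \cite[Theorem 3.1]{MaRo} the convergence \eqref{eq:global} is asserted without
condition \eqref{eq:tight}. The next example shows that a bound on the action
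does not suffice.

\begin{example}
Let $\Omega(0)=\Omega(T)=B_1$ and $r(t)=\sqrt{t(T-t)}$, and choose points $x_l$
with $1+T<|x_l|\to\infty$. Let $u^l(\cdot,t)$ be the indicator function of
$B_1\cup(x_l+B_{r(t)})$, and put $\mu^l_t=|\nabla u^l(\cdot,t)|$. On the moving
sphere $|H_l|=n/r$ and $|v_l|\le T/(2r)$. Since $r^{n-2}$ is integrable for
$n\ge1$, the number $A=\int(|v_l|^2+|H_l|^2)\,d\mu^l$ is finite, and it does not
depend on $l$. The area of the moving sphere vanishes at both ends of the time
interval, so the first variation formula gives
\[
 L_l(\eta)=-\int_{Q_T}\eta\,v_l\cdot H_l\,d\mu^l,
 \qquad |L_l(\eta)|\le\tfrac12A\|\eta\|_\infty .
\]
The function $r^{n+1}$ is Lipschitz and \eqref{eq:transport} holds classically.
Thus $\Sig_l\in\M$ and $\Act(\Sig_l)\le3A$. The differences $u^l-\chi_{B_1}$ tend
to zero locally, but their norm in $L^1(Q_T)$ is a positive constant. So no
subsequence of $(u^l)$ converges in $L^1(Q_T)$.
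\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}, second part]
Given \eqref{eq:conv-u} and $u\in L^1(Q_T)$, condition \eqref{eq:tight} is
equivalent to convergence in $L^1(Q_T)$. The functions
$t\mapsto\|u^l(\cdot,t)-u(\cdot,t)\|_{L^1(\R^{n+1})}$ are equicontinuous by
\eqref{eq:equi}. If they tend to zero in $L^1(0,T)$, they do so uniformly. Hence
\eqref{eq:global} and \eqref{eq:tight} are equivalent.

Now assume $\Act(\Sig_l)\to\Act(\Sig)$. Take $\eta_\pm$ as in the first part, and
let $R$ be so large that they vanish for $|x|\ge R$. Define $J_{\pm,R}$ like
$J_\pm$, but with the integral of $(1-2\eta)_+|v\mp H|^2$ restricted to
$\{|x|<R\}$. Then
\[
 J^l_{+,R}(\eta_+)+J^l_{-,R}(\eta_-)+\int_{\{|x|>R\}}|v_l|^2\,d\mu^l\le\Act(\Sig_l).
\]
The weights $(1-2\eta_\pm)_+\chi_{\{|x|<R\}}$ are lower semicontinuous, so as before
\[
 \limsup_{l\to\infty}\int_{\{|x|>R\}}|v_l|^2\,d\mu^l
 \le\Act(\Sig)-J_{+,R}(\eta_+)-J_{-,R}(\eta_-).
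\]
Letting $R\to\infty$ and then optimizing over $\eta_\pm$, we see that the left
side tends to zero as $R\to\infty$. Since $\Omega(0)$ is bounded,
\eqref{eq:holder} with $s=0$ and $U=\{|x|>R\}$ now gives \eqref{eq:tight}. For a
minimizing sequence, $\Act(\Sig_l)\to\Act(\Sig)$ follows from \eqref{eq:lsc} and
$\Sig\in\M$.
\end{proof}

\appendix
\section{Results from geometric measure theory}

\begin{theorem}[Allard {\cite[Theorem 6.4]{Al}}; see also {\cite[\S42]{Si}}]
\label{thm:allard}
A sequence of integral $n$-varifolds in $\R^{n+1}$ whose masses and total first
variations are uniformly bounded has a subsequence that converges, as varifolds,
to an integral $n$-varifold.
\end{theorem}

In Proposition \ref{prop:varifold} the total first variation of $V^l_t$ is at
most $\sqrt{Mh_l(t)}$.

\begin{theorem}[Hutchinson {\cite[Theorem 4.4.2]{Hu}}]\label{thm:pairs}
Let $\lambda_l\to\lambda$ as Radon measures on a closed subset of a Euclidean
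space, and let $f_l$ be vector fields with $\sup_l\|f_l\|_{L^2(\lambda_l)}<\infty$.
Then there is $f\in L^2(\lambda)$ such that $f_l\lambda_l\to f\lambda$ as Radon
measures along a subsequence.
\end{theorem}

Whenever $f_l\lambda_l\to f\lambda$ in this situation, we also have
\begin{equation}\label{eq:weighted}
 \int g|f|^2\,d\lambda\le\liminf_{l\to\infty}\int g|f_l|^2\,d\lambda_l
 \qquad\text{for all lower semicontinuous }g\ge0 .
\end{equation}
For $g\in C^0_c$, integrate $g|f_l|^2\ge g(2\xi\cdot f_l-|\xi|^2)$ with
$\xi\in C^0_c$, pass to the limit, and let $\xi\to f$ in $L^2(\lambda)$. The
general case follows by monotone approximation of $g$.

\begin{theorem}[De Giorgi; see {\cite[Definition 3.54 and Theorem 3.59]{AFP}}]
\label{thm:degiorgi}
Let $U\subset\R^N$ be open and $u\in BV(U;\{0,1\})$. The reduced boundary $\Gamma$
of $\{u=1\}$ is a Borel set on which $|\nabla u|$ is concentrated. The inner normal
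$\nu$ is a Borel unit vector field on $\Gamma$, and $\nabla u=\nu|\nabla u|$. For
every $z\in\Gamma$ the functions $y\mapsto u(z+\eps y)$ converge in
$L^1_\loc(\R^N)$ to $\chi_{\{y\cdot\nu(z)>0\}}$ as $\eps\searrow0$.
\end{theorem}

\end{document}
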